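\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smooth Approximation on Jordan Domains]{A Note on Smooth Approximation\\ of Sobolev Functions on Jordan Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

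\begin{abstract}
We construct a planar domain, bounded by a rectifiable Jordan curve, on which $C^\infty(\R^2)$ is not dense in $W^{k,p}$ for any $k\ge2$ and any $1\le p<\infty$. Even the bounded functions are not dense. This answers a question of Amick and Jones for all orders $k\ge 2$. Our domains are thickened metric trees, and the obstruction to density is a boundary value at each end of the tree.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Sobolev space on a bounded domain $\Omega$ can be defined either by weak derivatives or by completing a class of smooth functions. If smoothness is required only inside $\Omega$, the two definitions always agree \cite{ms}. If one starts from functions that are smooth in the whole space, the outcome depends on the boundary. Such functions are dense in $W^{k,p}(\Omega)$ under the segment condition \cite[Theorem~3.22]{af} and on quasidiscs \cite{jo81}, but not on a slit disc. For subtler obstructions see \cite{am,bi,ko}. The following question was recorded by P.~W.~Jones \cite{jo84} and goes back to C.~J.~Amick: \emph{if $\Omega\subset\R^2$ is bounded by a Jordan curve, is $C^\infty(\R^2)$ dense in $W^{k,p}(\Omega)$?} For $k=1$ the answer is positive. This was proved by J.~L.~Lewis \cite{le} for $1<p<\infty$ and by P.~Koskela and Y.~R.-Y.~Zhang \cite{kz} for $1\le p<\infty$. For $k\ge2$, positive results under further geometric assumptions are given in \cite{sss}. D.~Nandi, T.~Rajala and T.~Schultz \cite{nrs} proved that on every bounded simply connected planar domain, $W^{k,\infty}(\Omega)$ is dense with respect to the \emph{seminorm} $\|\nabla^k u\|_{L^p}$. Without simple connectivity this can fail: V.~Maz'ya and Yu.~Netrusov \cite{mn} (see also \cite[\S1.7]{ma}) found a planar domain on which bounded functions are not dense in a homogeneous second order space. We know of no earlier answer to the original question for any $k\ge2$.

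We show that the answer is negative for all $k\ge 2$ and all $p$, and that one domain serves for all cases (Theorem~\ref{th:main}): \emph{there is a Jordan domain $\Omega$ with rectifiable boundary such that, whenever $k\ge2$ and $1\le p<q\le\infty$, the closure of $W^{k,p}(\Omega)\cap L^q(\Omega)$ has infinite codimension in $W^{k,p}(\Omega)$.} For a fixed $p$, the boundary of a counterexample can be polygonal away from a single point, and we then determine the closure of $C^\infty(\R^2)$ exactly. These domains are thin neighbourhoods of metric trees, and \emph{the codimension of the closure is $k-1$ times the number of ends of the tree} (Theorem~\ref{th:codim}).

The method comes from the work of A.~Kostenko and N.~Nicolussi \cite{kn} on the Gaffney Laplacian and from their earlier paper with D.~Mugnolo \cite{kmn}. On an infinite metric graph, they measure the gap between $H^1$ and $H^1_0$ by limits along graph ends. These limits are continuous functionals, they are nontrivial at ends of finite volume, and their common kernel is the smaller space. As a result, the common part of the two associated Laplacians has deficiency indices equal to the number of finite volume ends. We follow the same steps, but the plain limit is of no use here, because smooth functions take arbitrary values at a boundary point. We therefore shape the domain so that $W^{2,p}$ functions behave along a ray like a chain of levers, each of which multiplies the displacement by a fixed large factor. After division by the accumulated factor, every function has a limit at the end, and this limit is zero for bounded functions. The pivots of the levers are built from rooms and narrow passages, a classical device \cite{ch}. They are held in place by the lower order terms of the norm, which is why there is no conflict with \cite{nrs}.

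Section~\ref{sec:prelim} contains elementary estimates on thin rectangles and the construction of the domains. In Section~\ref{sec:main} we introduce the boundary values and prove both theorems. Section~\ref{sec:examples} works out the case $k=p=2$.

\subsection*{Notation}
Points of $\R^2$ are written as $(x,y)$, and $|E|$ is the area of $E$.\\
$\nabla^n u$ is the collection of all derivatives $\partial^\mu u$ of order $|\mu|=n$.\\
$\av{g}{p,E}:=|E|^{-1/p}\|g\|_{L^p(E)}$. Throughout, $1\le p<\infty$.\\
$\chi\colon\R\to[0,1]$ is a fixed smooth function with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$.\\
Constants implied by $\lesssim$ and $\asymp$ may depend on $k$, $p$, $q$ and on the parameters of the domain, but not on the level $j$ or on the function being estimated.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sobolev spaces and thickened trees}\label{sec:prelim}
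%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Function spaces on planar domains}
For a bounded domain $\Omega\subset\R^2$, the space $W^{k,p}(\Omega)$ consists of all $u\colon\Omega\to\C$ whose weak derivatives satisfy
\[
\|u\|_{W^{k,p}(\Omega)}^p:=\sum_{|\mu|\le k}\|\partial^\mu u\|_{L^p(\Omega)}^p<\infty .
\]
We denote by $S^{k,p}(\Omega)$ the closure in $W^{k,p}(\Omega)$ of the restrictions of functions from $C^\infty(\R^2)$. By the Weierstrass theorem, it is also the closure of the polynomials. A \emph{Jordan domain} is the bounded component of the complement of a Jordan curve.

\subsection{Estimates on thin rectangles}
All rectangles are closed and have sides parallel to the axes. Sobolev spaces on a rectangle refer to its interior. The next lemma is standard. We include the proof because it is essential that the constants do not depend on the ratio of the sides.

\begin{lemma}\label{lem:rect}
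Let $R$ be a rectangle with diameter $d$ and horizontal side $a$. Let $k\ge2$ and $u\in W^{k,p}(R)$. Then $u\in C^{k-2}(R)$, and the following hold with $C=C(k,p)$.
\begin{itemize}
\item[(i)] $a^{k-2}\max_R|\partial_x^{k-2}u|\le C\big(\av{u}{1,R}+d^k\av{\nabla^ku}{p,R}\big)$.
\item[(ii)] There is a polynomial $P$ of degree at most $k-1$ such that
\begin{align}
\av{\nabla^n(u-P)}{p,R}&\le Cd^{k-n}\av{\nabla^ku}{p,R}, && 0\le n\le k,\label{eq:BHp}\\
\max_R|\nabla^n(u-P)|&\le Cd^{k-n}\av{\nabla^ku}{p,R}, && 0\le n\le k-2.\label{eq:BHsup}
\end{align}
\item[(iii)] If $I\subset R$ is a segment and $I'$ is one of its two halves, then
\[
\max_I|u|\le 3\max_{I'}|u|+Cd^2\av{\nabla^2u}{p,R}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply the inequality
\begin{equation}\label{eq:1d}
\max_{[0,b]}|h|\le \frac1b\int_0^b\big(|h|+b|h'|\big)\,dt
\end{equation}
in each variable. On the unit square this bounds $\max|g|$ by the sum of the $L^1$ norms of $g$, $\partial_xg$, $\partial_yg$ and $\partial_x\partial_yg$. Hence $W^{k,1}$ embeds into $C^{k-2}$ on the square. Since $\|g\|_{L^1}+\|\nabla^kg\|_{L^1}$ is an equivalent norm on $W^{k,1}$ there, (i) holds for the unit square. Pulling a function back from $R$ to the unit square preserves averages, multiplies $\partial_x^{k-2}u$ by $a^{k-2}$, and multiplies each derivative of order $k$ by at most $d^k$. This proves (i).

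The same change of variables in the Poincar\'e inequality gives $\av{g}{p,R}\le Cd\av{\nabla g}{p,R}$ for $g$ with mean zero. Choose $P$ so that all derivatives of $u-P$ of order at most $k-1$ have mean zero. Iteration gives \eqref{eq:BHp}. Then \eqref{eq:BHsup} follows from the case $k=2$ of (i), applied to the derivatives of $u-P$ of order $n$.

Finally, every affine function satisfies $\max_I|P|\le3\max_{I'}|P|$, so (iii) follows from the case $k=2$ of \eqref{eq:BHsup}.
\end{proof}

We need one more consequence of \eqref{eq:1d}. Let $R'\subset R$ be a rectangle obtained by shortening $R$ in only one direction, in which $R$ has length $b$. Using \eqref{eq:1d} in that direction and taking the $L^p$ average in the other, we get
\begin{equation}\label{eq:short}
\av{g}{p,R'}\le\av{g}{p,R}+b\av{\nabla g}{p,R},\qquad g\in W^{1,p}(R).
\end{equation}

\subsection{Combs}\label{ss:combs}
The basic building block depends on real parameters $s,\alpha,\beta,\gamma$ and on an integer $J$.

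\begin{definition}
An exponent $p\in[1,\infty)$ is \emph{admissible} for $(s,\alpha,\beta,\gamma)$ if, with $\kappa:=\beta/p-4$,
\begin{equation}\label{eq:adm}
s-1<\frac{\alpha}{p}-2<\kappa<s,\qquad s-1<\frac{\gamma}{p}<\kappa .
\end{equation}
\end{definition}

\begin{hypothesis}\label{hyp}
$s\ge4$, $J\ge\alpha$, and at least one exponent is admissible.
\end{hypothesis}

We assume this from now on. It implies
\begin{equation}\label{eq:order}
3<\gamma<\alpha<\beta-2,\qquad \alpha>s+1 .
\end{equation}

\begin{remark}\label{rem:param}
Given $s\ge4$ and $r\ge1$, put
\begin{equation}\label{eq:param}
\alpha=r\big(s+\tfrac32\big),\qquad \beta=r\big(s+\tfrac{15}4\big),\qquad \gamma=r\big(s-\tfrac12\big).
\end{equation}
For $p=r$ we have $\alpha/p-2=\gamma/p=s-\frac12$ and $\kappa=s-\frac14$, so $r$ is admissible. The inequalities \eqref{eq:adm} are strict. Hence, for fixed $s$, an exponent $p$ is admissible whenever $r/p$ is close enough to $1$.
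\end{remark}

Set
\[
\ell_j=2^{-j},\qquad \lambda_j=\ell_j^2,\qquad \tau=\frac1{2^s+1},\qquad z_j=(2-\tau)\ell_j .
\]
The point $z_j$ is chosen so that every affine function $h$ on $\R$ satisfies
\begin{equation}\label{eq:lever}
h(z_j)=\tau\big(h(\ell_j)+2^sh(\ell_{j-1})\big).
\end{equation}
For each \emph{level} $j\ge J$ we define a \emph{beam}, a \emph{hinge}, a \emph{neck} and a \emph{room}:
\begin{align*}
B_j&=[\ell_j+\lambda_j,\,2\ell_j]\times[-\ell_j^{\alpha-1},\,\ell_j^{\alpha-1}],\\
H_j&=[\ell_j,\,\ell_j+2\lambda_j]\times[-\ell_j^{\beta-2},\,\ell_j^{\beta-2}],\\
N_j&=[z_j-\ell_j^{\beta-2},\,z_j+\ell_j^{\beta-2}]\times[0,\,2\lambda_j],\\
R_j&=[z_j-\ell_j^{\gamma-1},\,z_j+\ell_j^{\gamma-1}]\times[\lambda_j,\,\ell_j].
\end{align*}

\begin{definition}
The \emph{comb} $K$ is the interior of $\bigcup_{j\ge J}(B_j\cup H_j\cup N_j\cup R_j)$. Its \emph{base} is the right side of $B_J$ and its \emph{tip} is the origin. Its \emph{skeleton} is the union of the sets
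\[
\cT_j=\big([\ell_j,2\ell_j]\times\{0\}\big)\cup\big(\{z_j\}\times[0,\ell_j]\big),\qquad j\ge J .
\]
We also write $K_j=K\cap\{x<2\ell_j\}$.
\end{definition}

From \eqref{eq:order} and $j\ge\alpha$ we obtain
\[
\ell_j^{\beta-2}<\ell_{j+1}^{\alpha-1}<\ell_j^{\alpha-1}<\tfrac13\lambda_j,\qquad
\ell_j^{\beta-2}<\ell_j^{\gamma-1}<\lambda_j<\tau\ell_j .
\]
Thus $H_j$ joins $B_j$ to $B_{j+1}$, is thinner than both, and has its right half inside $B_j$. The neck $N_j$ joins $B_j$ to $R_j$ and has its upper half inside $R_j$. The room and the neck lie in the strip $\ell_j+2\lambda_j<x<2\ell_j$, and $R_j$ meets no other rectangle except $N_j$.

Consequently, $\partial K$ consists of the base, the tip, and two simple, locally polygonal arcs running from the base to the tip, one in each of the half-planes $y>0$ and $y<0$. Level $j$ contributes at most $10\ell_j$ to their length. So $K$ is a Jordan domain with rectifiable boundary.

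The diameters of $B_j$ and $R_j$ are comparable to $\ell_j$, and those of $H_j$ and $N_j$ to $\lambda_j$. The areas are
\begin{equation}\label{eq:areas}
|B_j|\asymp\ell_j^\alpha,\qquad |H_j|=|N_j|=4\ell_j^\beta,\qquad |R_j|\asymp|K_j|\asymp\ell_j^\gamma .
\end{equation}
If $p$ is admissible, then \eqref{eq:adm} gives
\begin{equation}\label{eq:stiff}
\ell_j^2|B_j|^{-1/p}+|R_j|^{-1/p}\lesssim\lambda_j^2|H_j|^{-1/p}\asymp\ell_j^{-\kappa}.
\end{equation}

\subsection{Jordan domains with many ends}\label{ss:domains}
Take a finite or infinite sequence of combs $K^{(1)},K^{(2)},\dots$, possibly with different parameters, and let the first level of $K^{(n)}$ satisfy $J_n\ge n+2$. Translate $K^{(n)}$ so that the midpoint of its base is $(0,2^{-n})$. It then lies in the set $\{x<0,\ |y-2^{-n}|\le2^{-n-2}\}$, and these sets have disjoint closures. Let $\Omega$ be the union of the square $(0,1)^2$, the translated combs, and their bases without endpoints. We call $\Omega$ a \emph{comb domain}. When working in one comb, we keep its original coordinates.

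The curve $\partial\Omega$ arises from the boundary of the square when disjoint segments are replaced by disjoint outer arcs with summable lengths. Hence every comb domain is a Jordan domain with rectifiable boundary.

If there are finitely many combs, we join their skeletons to the centre of the square by segments. The result is a locally finite metric tree $\cT$ of finite total length. An \emph{end} of a tree is a class of rays, two rays being identified if they eventually coincide. The set $\gC(\cT)$ of ends has one element for each comb, and every end has finite volume in the sense of \cite{kmn,kn}.

\begin{lemma}\label{lem:tips}
Let $\Omega$ be a comb domain with finitely many combs. If $u\in W^{k,p}(\Omega)$ agrees with some polynomial near each tip, then $u\in S^{k,p}(\Omega)$.
\end{lemma}

\begin{proof}
After subtracting a function from $C^\infty(\R^2)$, we may assume that $u$ vanishes near the tips. Choose $\zeta\in C^\infty(\R^2)$ that vanishes near the tips and satisfies $\zeta u=u$. Remove from each comb its part in $\{x\le\ell_j\}$, with $j$ so large that $\zeta$ vanishes near the removed parts. What remains is a polygon $\Omega'$. It satisfies the segment condition, so there are $g_i\in C^\infty(\R^2)$ with $g_i\to u$ in $W^{k,p}(\Omega')$ \cite[Theorem~3.22]{af}. Then $\zeta g_i\to u$ in $W^{k,p}(\Omega)$.
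\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boundary values at ends}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the lemmas of this section, $K$ is a comb and $p$ is admissible for it. Every $f\in W^{2,p}(K)$ is continuous in $K$ and extends continuously to each of the rectangles. We define its \emph{boundary value at the end} by
\begin{equation}\label{eq:Gamma}
\Gamma f:=\lim_{j\to\infty}(-2^s)^{-j}f(\ell_j,0).
\end{equation}
In particular, $\Gamma f=0$ if $f$ is bounded.

\begin{lemma}\label{lem:trace}
The limit \eqref{eq:Gamma} exists for every $f\in W^{2,p}(K)$, and $\Gamma$ is a bounded linear functional on $W^{2,p}(K)$. Moreover, for all $j\ge J$,
\begin{align}
\max_{\cT_j}|f|&\lesssim\ell_j^{-s}\|f\|_{W^{2,p}(K)},\label{eq:growth}\\
\big|f(\ell_j,0)-(-2^s)^j\,\Gamma f\big|&\lesssim\ell_j^{-\kappa}\|f\|_{W^{2,p}(K_j)}.\label{eq:rate}
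\end{align}
\end{lemma}

\begin{proof}
Put $\delta_j=\ell_j^{-\kappa}\|f\|_{W^{2,p}(K_j)}$. We apply Lemma~\ref{lem:rect} with $k=2$ to the four rectangles of level $j$, each time using \eqref{eq:stiff}.

By part (i), $|f|\lesssim\delta_j$ on $R_j$. The upper half of the segment $\{z_j\}\times[0,2\lambda_j]\subset N_j$ lies in $R_j$, so part (iii) on $N_j$ yields
\begin{equation}\label{eq:tooth}
|f(z_j,y)|\lesssim\delta_j,\qquad 0\le y\le\ell_j .
\end{equation}
By part (ii), there is an affine function $P_j$ with $|f-P_j|\lesssim\delta_j$ on $B_j$. The right half of the segment $[\ell_j,\ell_j+2\lambda_j]\times\{0\}\subset H_j$ lies in $B_j$. Part (iii), applied to $f-P_j$ on $H_j$, therefore yields
\begin{equation}\label{eq:spine}
|f(x,0)-P_j(x,0)|\lesssim\delta_j,\qquad \ell_j\le x\le\ell_{j-1}.
\end{equation}
Together, \eqref{eq:tooth} and \eqref{eq:spine} give $|P_j(z_j,0)|\lesssim\delta_j$. By \eqref{eq:lever} and \eqref{eq:spine},
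\[
|f(\ell_j,0)+2^sf(\ell_{j-1},0)|\lesssim\delta_j .
\]
For the numbers $t_j=(-2^s)^{-j}f(\ell_j,0)$ this reads
\begin{equation}\label{eq:incr}
|t_j-t_{j-1}|\lesssim\ell_j^{s-\kappa}\|f\|_{W^{2,p}(K_j)},\qquad j\ge J .
\end{equation}
Since $\kappa<s$, the sequence $(t_j)$ converges. Summing \eqref{eq:incr} over the levels greater than $j$ gives \eqref{eq:rate}.

Part (i) on $B_J$ shows that $|t_{J-1}|\lesssim\|f\|_{W^{2,p}(K)}$. Hence $\sup_j|t_j|\lesssim\|f\|_{W^{2,p}(K)}$, and $\Gamma$ is bounded. By \eqref{eq:spine}, we now have $|P_j(x,0)|\lesssim\ell_j^{-s}\|f\|_{W^{2,p}(K)}$ at $x=\ell_j$ and $x=\ell_{j-1}$, and hence between these points. With \eqref{eq:tooth} and \eqref{eq:spine}, this proves \eqref{eq:growth}.
\end{proof}

Let $k\ge2$. A function $u\in W^{k,p}(K)$ has $k-1$ derivatives of order $k-2$, and they belong to $W^{2,p}(K)$. So it has $k-1$ boundary values $\Gamma\partial^\nu u$, $|\nu|=k-2$. These can be prescribed freely.

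\begin{lemma}\label{lem:onto}
Let $k\ge2$ and $|\nu|=k-2$. There is $u_\nu\in W^{k,p}(K)$, vanishing near the base, such that $\Gamma\partial^\nu u_\nu=1$ and $\Gamma\partial^\mu u_\nu=0$ for all other $\mu$ with $|\mu|=k-2$.
\end{lemma}

\begin{proof}
Let $v_j$ be the affine function on $\R$ with $v_j(\ell_j)=(-2^s)^j$ and $v_j(\ell_{j-1})=(-2^s)^{j-1}$. Then
\[
v_j(z_j)=0,\qquad v_j(\ell_j)=v_{j+1}(\ell_j),\qquad |v_j'|\lesssim\ell_j^{-s-1},
\]
the first equality by \eqref{eq:lever}. Define a smooth function $\phi$ on $(0,2\ell_J]$ by
\begin{equation}\label{eq:phi}
\phi(x)=v_{j+1}(x)+\chi\Big(\frac{x-\ell_j}{\lambda_j}\Big)\big(v_j(x)-v_{j+1}(x)\big),\qquad \ell_j\le x\le2\ell_j .
\end{equation}
It equals $v_j$ on $[\ell_j+\lambda_j,2\ell_j]$, and $\phi(\ell_j)=(-2^s)^j$. For $m<0$, let $\phi^{(m)}$ be the primitive of $\phi^{(m+1)}$ that vanishes at $2\ell_J$. On $[\ell_j,2\ell_j]$ we have
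\begin{equation}\label{eq:phibounds}
|\phi^{(m)}|\lesssim
\begin{cases}
\ell_j^{1-s}, & m<0,\\
\ell_j^{-s}, & m=0,\\
\ell_j^{-s-1}\lambda_j^{1-m}, & 1\le m\le k.
\end{cases}
\end{equation}
The last line holds because $|v_j-v_{j+1}|\lesssim\ell_j^{-s-1}\lambda_j$ on $[\ell_j,\ell_j+\lambda_j]$. The first follows from the second, since $\sum_{i=J}^j\ell_i^{1-s}\lesssim\ell_j^{1-s}$.

Write $\nu=(\nu_1,\nu_2)$ and set
\[
U(x,y)=\phi^{(-\nu_1)}(x)\,\frac{y^{\nu_2}}{\nu_2!}.
\]
On the horizontal axis,
\begin{equation}\label{eq:axis}
\partial^\mu U(x,0)=
\begin{cases}
\phi^{(|\mu|-k+2)}(x), & \mu_2=\nu_2,\\
0, & \mu_2\ne\nu_2 .
\end{cases}
\end{equation}
Every derivative of $U$ of order $n$ is a constant multiple of $\phi^{(n-k+2+i)}(x)y^i$ for some $0\le i\le\nu_2$. Since $|y|\le\lambda_j$ on $B_j\cup H_j$, it follows from \eqref{eq:phibounds} that on this set
\begin{equation}\label{eq:Ubounds}
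|\nabla^nU|\lesssim\ell_j^{-s-1}\quad(n\le k-1),\qquad |\nabla^kU|\lesssim\ell_j^{-s-3}.
\end{equation}

In the strip $\ell_j+\lambda_j\le x\le2\ell_j$, the function $U$ is a polynomial of degree at most $k-1$. In particular, $\nabla^kU=0$ on $B_j$. Expand this polynomial at $(z_j,0)$. By \eqref{eq:axis} and $\phi(z_j)=0$, it has no terms of degree $k-2$. Thus it equals $F_j+G_j$, where $F_j$ collects the terms of degree at most $k-3$ and $G_j$ those of degree $k-1$. By \eqref{eq:phibounds} and \eqref{eq:axis}, the coefficients of $F_j$ are $O(\ell_j^{1-s})$ and those of $G_j$ are $O(\ell_j^{-s-1})$. Define
\[
u=
\begin{cases}
U & \text{on } B_j\cup H_j,\\
F_j+\big(1-\chi(y/\lambda_j)\big)G_j & \text{on } N_j\cup R_j .
\end{cases}
\]
The second expression equals $U$ for $y\le\lambda_j/3$, and $B_j$ lies strictly below that height. Hence $u\in C^\infty(K)$.

On $N_j$ we have $|\nabla^nG_j|\lesssim\ell_j^{-s-1}\lambda_j^{k-1-n}$, so all derivatives of $u$ of order at most $k$ are $O(\ell_j^{-s-3})$ there. On $R_j$ we have $u=F_j$, so they are $O(\ell_j^{1-s})$. Combining these bounds with \eqref{eq:areas} and \eqref{eq:Ubounds}, we see that the $W^{k,p}$ norm of $u$ over level $j$ is at most a constant times
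\[
\ell_j^{\alpha/p-s-1}+\ell_j^{\beta/p-s-3}+\ell_j^{\gamma/p-s+1}.
\]
All three exponents are positive by \eqref{eq:adm}, and therefore $u\in W^{k,p}(K)$. By \eqref{eq:axis} and $\phi(\ell_j)=(-2^s)^j$, it has the required boundary values. To obtain $u_\nu$, multiply $u$ by $1-\chi(x/\ell_J-1)$.
\end{proof}

The next lemma shows that these boundary values are the only obstruction at the end.

\begin{lemma}\label{lem:kernel}
Let $k\ge2$, and let $u\in W^{k,p}(K)$ satisfy $\Gamma\partial^\nu u=0$ for all $|\nu|=k-2$. Then $u$ is a limit in $W^{k,p}(K)$ of functions that agree with $u$ near the base and with a polynomial near the tip.
\end{lemma}

\begin{proof}
Put $\eps_j=\|u\|_{W^{k,p}(K_j)}$, so that $\eps_j\to0$. Let $Q_j$ be the Taylor polynomial of $u$ of degree $k-3$ at the point $o_j=(\ell_j,0)$, with $Q_j=0$ if $k=2$. Set
\[
\chi_j(x)=\chi\Big(\frac{x-\ell_j}{\lambda_j}\Big),\qquad u_j=Q_j+\chi_j(u-Q_j).
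\]
The functions $u_j$ have the required form. We show that $u_j\to u$.

We first estimate $Q_j$. Let $g=\partial^\mu u$ with $|\mu|\le k-3$. Then $g\in C^1(K)$, and its first derivatives belong to $W^{2,p}(K)$. By Lemma~\ref{lem:rect}(i), $|g|\lesssim\ell_j^{-\gamma/p}\eps_j$ on $R_j$. Integrating $\nabla g$ along $\cT_j$ from $(z_j,\lambda_j)$ to $o_j$ and using \eqref{eq:growth}, we get
\[
|g(o_j)|\lesssim\ell_j^{-\gamma/p}\eps_j+\ell_j^{1-s}\|u\|_{W^{k,p}(K)} .
\]
Since $|K_j|\asymp\ell_j^\gamma$ and $\gamma/p>s-1$, it follows that
\begin{equation}\label{eq:Qsmall}
\|Q_j\|_{W^{k,p}(K_j)}\lesssim\eps_j+\ell_j^{\gamma/p-s+1}\|u\|_{W^{k,p}(K)}\to0 .
\end{equation}

Next we claim that
\begin{equation}\label{eq:hinge}
\|\nabla^n(u-Q_j)\|_{L^p(H_j)}\lesssim\lambda_j^{k-n}\eps_j,\qquad 0\le n\le k .
\end{equation}
Put $\eta_j=|H_j|^{-1/p}\eps_j$, and let $P_j$ be the polynomial that Lemma~\ref{lem:rect}(ii) assigns to $u$ on $H_j$. By \eqref{eq:BHp} and Taylor's formula for $P_j-Q_j$, it suffices to prove
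\begin{equation}\label{eq:jets}
|\nabla^n(P_j-Q_j)(o_j)|\lesssim\lambda_j^{k-n}\eta_j,\qquad 0\le n\le k-1 .
\end{equation}
For $n\le k-3$ this follows from \eqref{eq:BHsup}, because $\nabla^nQ_j(o_j)=\nabla^nu(o_j)$. For $n=k-2$ we use the assumption on the boundary values. By \eqref{eq:rate} and \eqref{eq:stiff},
\[
|\nabla^{k-2}u(o_j)|\lesssim\ell_j^{-\kappa}\eps_j\asymp\lambda_j^2\eta_j ,
\]
and \eqref{eq:BHsup} again gives \eqref{eq:jets}.

For $n=k-1$, let $g$ be a derivative of $u$ of order $k-1$. Consider
\[
B_j'=B_j\cap\{x\le\ell_j+2\lambda_j\},\qquad H_j'=H_j\cap B_j .
\]
Here $B_j'$ is $B_j$ shortened horizontally, $H_j'$ is $B_j'$ shortened vertically, and $|B_j'|\ge|H_j'|=|H_j|/2$. The height of $B_j'$ is less than $\lambda_j$. Using \eqref{eq:short} twice and then \eqref{eq:stiff}, we obtain
\[
\av{g}{p,H_j'}\le\av{g}{p,B_j}+\ell_j\av{\nabla g}{p,B_j}+\lambda_j\av{\nabla g}{p,B_j'}
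\lesssim|B_j|^{-1/p}\eps_j+\lambda_j\eta_j\lesssim\lambda_j\eta_j .
\]
By \eqref{eq:BHp}, we also have $\av{\nabla^{k-1}(u-P_j)}{p,H_j'}\lesssim\lambda_j\eta_j$. Since $\nabla^{k-1}P_j$ is constant and $\nabla^{k-1}Q_j=0$, this proves \eqref{eq:jets} and hence \eqref{eq:hinge}.

Finally, $u-u_j=(1-\chi_j)(u-Q_j)$ vanishes outside $K_j$. For $m\ge1$, the $m$-th derivative of $\chi_j$ is $O(\lambda_j^{-m})$ and vanishes on $K\setminus H_j$. The Leibniz rule and \eqref{eq:hinge} give
\[
\|u-u_j\|_{W^{k,p}(K)}\lesssim\eps_j+\|Q_j\|_{W^{k,p}(K_j)},
\]
which tends to zero by \eqref{eq:Qsmall}.
\end{proof}

On a comb domain, we write $\Gamma_n$ for the boundary value at the end of the $n$-th comb. The three lemmas together describe the closure of the smooth functions.

\begin{theorem}\label{th:codim}
Let $\Omega$ be a comb domain with finitely many combs, let $\cT$ be its tree, and let $p$ be admissible for every comb. Then for all $k\ge2$,
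\begin{equation}\label{eq:S}
S^{k,p}(\Omega)=\big\{u\in W^{k,p}(\Omega)\,\big|\ \Gamma_n\partial^\nu u=0\ \text{for all $n$ and all }|\nu|=k-2\big\},
\end{equation}
and
\begin{equation}\label{eq:codim}
\dim\big(W^{k,p}(\Omega)/S^{k,p}(\Omega)\big)=(k-1)\,\#\gC(\cT).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:trace}, the functionals $\Gamma_n\partial^\nu$ are bounded on $W^{k,p}(\Omega)$. They vanish on $C^\infty(\R^2)$, since such functions have bounded derivatives on $\Omega$. This gives the inclusion ``$\subseteq$'' in \eqref{eq:S}. For the converse, apply Lemma~\ref{lem:kernel} in each comb, leaving $u$ unchanged in the square, and then use Lemma~\ref{lem:tips}.

The functions from Lemma~\ref{lem:onto} vanish near the base of their comb, so their extensions by zero belong to $W^{k,p}(\Omega)$. They form a system dual to the functionals $\Gamma_n\partial^\nu$. These functionals are therefore linearly independent, and \eqref{eq:codim} follows.
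\end{proof}

By Remark~\ref{rem:param}, Theorem~\ref{th:codim} already provides a counterexample for every $k\ge2$ and every $p$. To treat bounded functions as well, we show that one boundary value is annihilated by extra integrability of $u$ alone.

\begin{lemma}\label{lem:Lq}
Let $k\ge2$ and $p<q\le\infty$, and suppose that
\begin{equation}\label{eq:slarge}
k-2+\frac pq\,(s+2)<s .
\end{equation}
Then $\Gamma\partial_x^{k-2}u=0$ for every $u\in W^{k,p}(K)\cap L^q(K)$.
\end{lemma}

\begin{proof}
The point $(\ell_{j-1},0)$ belongs to $B_j$, whose horizontal side and diameter are both comparable to $\ell_j$. Lemma~\ref{lem:rect}(i) and H\"older's inequality give
\[
|\partial_x^{k-2}u(\ell_{j-1},0)|\lesssim\ell_j^{2-k-\alpha/q}\|u\|_{L^q(K)}+\ell_j^{2-\alpha/p}\|u\|_{W^{k,p}(K)} .
\]
By \eqref{eq:adm}, we have $\alpha<p(s+2)$. In view of \eqref{eq:slarge}, both terms are $o(\ell_j^{-s})$.
\end{proof}

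With infinitely many ends, all exponents can be handled at once.

\begin{theorem}\label{th:main}
There is a Jordan domain $\Omega\subset\R^2$ with rectifiable boundary such that the following hold for all $k\ge2$ and all $1\le p<\infty$.
\begin{itemize}
\item[(i)] For every $q\in(p,\infty]$, the closure of $W^{k,p}(\Omega)\cap L^q(\Omega)$ has infinite codimension in $W^{k,p}(\Omega)$.
\item[(ii)] Neither $C^\infty(\R^2)$ nor any $W^{k,q}(\Omega)$ with $q\in(p,\infty]$ is dense in $W^{k,p}(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
Enumerate all pairs $(s,r)$, where $s\ge4$ is an integer and $r\ge1$ is rational. To the $n$-th pair assign the comb with parameters \eqref{eq:param} and first level $J_n\ge\max(\alpha,n+2)$. Let $\Omega$ be the resulting comb domain.

(i) Given $k$, $p$ and $q$, fix an integer $s\ge 4$ satisfying \eqref{eq:slarge}. This is possible because $p/q<1$. By Remark~\ref{rem:param}, $p$ is admissible for infinitely many of the combs with this value of $s$. For each of them, $\Gamma_n\partial_x^{k-2}$ is a bounded functional on $W^{k,p}(\Omega)$ by Lemma~\ref{lem:trace}, and it vanishes on $W^{k,p}(\Omega)\cap L^q(\Omega)$ by Lemma~\ref{lem:Lq}. Extending the functions from Lemma~\ref{lem:onto} by zero shows that these functionals are linearly independent.

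(ii) Each of these spaces is contained in $W^{k,p}(\Omega)\cap L^q(\Omega)$ for some $q>p$.
\end{proof}

\begin{remark}
The range of $k$ is optimal. For $k=1$, bounded functions are dense on every domain by truncation, and $C^\infty(\R^2)$ is dense on every Jordan domain by \cite{kz,le}. Thus, for any given $p\in[1,\infty)$, the equality $S^{k,p}(\Omega)=W^{k,p}(\Omega)$ with $k\ge1$ holds for all Jordan domains if and only if $k=1$.
\end{remark}

For $p=2$, formula \eqref{eq:codim} becomes a count of deficiency indices, parallel to the one for the minimal Gaffney Laplacian in \cite{kn}. Let $\bA_W$ and $\bA_S$ be the self-adjoint operators in $L^2(\Omega)$ generated by the form $\|u\|^2_{W^{k,2}(\Omega)}$ on $W^{k,2}(\Omega)$ and on $S^{k,2}(\Omega)$, respectively. Both act as $\sum_{|\mu|\le k}(-1)^{|\mu|}\partial^{2\mu}$, and both domains contain $C_c^\infty(\Omega)$. Let $\bA_{\min}$ be their common restriction to $\dom(\bA_W)\cap\dom(\bA_S)$.

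\begin{corollary}\label{cor:def}
Under the assumptions of Theorem~\ref{th:codim} with $p=2$, both deficiency indices of $\bA_{\min}$ equal $(k-1)\,\#\gC(\cT)$. This number is also the rank of $\bA_W^{-1}-\bA_S^{-1}$.
\end{corollary}

\begin{proof}
Let $\iota\colon W^{k,2}(\Omega)\to L^2(\Omega)$ be the embedding, and let $\Pi$ be the orthogonal projection of $W^{k,2}(\Omega)$ onto $S^{k,2}(\Omega)$. Then $\bA_W^{-1}=\iota\iota^*$ and $\bA_S^{-1}=\iota\Pi\iota^*$. Since $\iota$ is injective, $\iota^*$ has dense range. Hence $D=\bA_W^{-1}-\bA_S^{-1}$ has the same rank as $I-\Pi$, which is given by \eqref{eq:codim}. The operator $\bA_{\min}$ is closed, symmetric and bounded below by $1$, so its deficiency indices equal the codimension of its range. Finally, $\ran(\bA_{\min})=\ker D$, and this space has codimension equal to the rank of $D$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
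\section{Examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the simplest case, the function that cannot be approximated can be written down in one line. It also shows where approximation in the seminorm and in the full norm part ways.

\begin{example}[One end, $k=p=2$]\label{ex:one}
Take $s=4$, $\alpha=11$, $\beta=31/2$, $\gamma=7$ and $J=11$. The admissible exponents form the interval $(31/16,17/8)$. With $\phi$ as in \eqref{eq:phi}, let
\[
u(x,y)=\big(1-\chi(y/\lambda_j)\big)\phi(x),\qquad (x,y)\in K,\quad \ell_j\le x\le2\ell_j .
\]
This function vanishes in every room. On $B_j$ it is affine with slope of order $\ell_j^{-5}$, which contributes $O(\ell_j^{11-10})$ to the squared norm. On $H_j$ and $N_j$ its derivatives of order at most two are $O(\ell_j^{-7})$, which contributes $O(\ell_j^{31/2-14})$. So $u\in W^{2,2}(K)$. Since $u(\ell_j,0)=(-16)^j$, we have $\Gamma u=1$, and $u$ has positive distance from all bounded functions in $W^{2,2}(K)$.

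Now let $w_j$ be obtained by replacing $u$ with the affine function $v_j(x)$ on $K\cap\{x<\ell_j+\lambda_j\}$. Then $w_j\in W^{2,\infty}(K)$ and $\|\nabla^2(u-w_j)\|_{L^2}\to0$, in agreement with \cite{nrs}. However, $|w_j|\ge\ell_j^{-4}$ on the next room, and so
\[
\|u-w_j\|^2_{L^2(R_{j+1})}\gtrsim\ell_j^{7-8}\to\infty .
\]
\end{example}

\begin{example}[The Ritz method]
Let $k=2$, and let $\Omega$ be the comb domain with the single comb from Example~\ref{ex:one}. By Corollary~\ref{cor:def}, the bounded operator $\bA_W^{-1}-\bA_S^{-1}$ has rank one. Choose $f\in C_c^\infty(\Omega)$ outside its kernel, and consider the energy
\[
E(u)=\frac12\|u\|^2_{W^{2,2}(\Omega)}-\operatorname{Re}\int_\Omega \overline{f}\,u\,dx\,dy .
\]
Its minimizer over $W^{2,2}(\Omega)$ is $\bA_W^{-1}f$. Its minimizer over the polynomials of degree at most $n$ is the orthogonal projection of $\bA_W^{-1}f$ onto that subspace. As $n\to\infty$, these projections converge to $\Pi\bA_W^{-1}f=\bA_S^{-1}f$. Thus the polynomial Ritz method converges on this Jordan domain, but its limit is not the minimizer of $E$.
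\end{example}

\end{document}
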